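\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Chat}{\widehat{\C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ovl}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Tests for complete $K$-spectral sets by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

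\begin{abstract}
  Dritschel, Est\'evez and Yakubovich proved that the closure of a
  Jordan domain is a complete $K$-spectral set for an operator $T$
  whenever it contains $\sigma(T)$ and $\phi(T)$ is similar to a
  contraction for each $\phi$ in an admissible family of functions
  analytic near that closure.  They also proved that a transversal
  intersection of (complete) $K$-spectral sets is (complete)
  $K'$-spectral.  We give short, self-contained proofs of both
  theorems, including the uniformity of the constants.  The main tool
  is a Cauchy transform with a square root weight, whose bound follows
  from a change of scale.  The proofs extend the first theorem to
  multiply connected domains and remove the rectifiability and Ahlfors
  regularity assumptions from the second.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $T$ belongs to the algebra $\B(H)$ of bounded operators
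on a Hilbert space $H$, and that $X$ is a compact subset of the
Riemann sphere $\Chat$ with $\sigma(T)\subset X$.  One calls $X$ a
\emph{complete $K$-spectral set} for $T$ if
\begin{equation}
  \label{eq:spectral}
  \|f(T)\|\le K\|f\|_X,\qquad\text{where }\ \|f\|_X=\sup_{z\in X}\|f(z)\|,
\end{equation}
for all $s\ge1$ and all rational functions $f$ with values in the
$s\times s$ matrices $M_s$ and no poles in $X$.  When only $s=1$ is
required, $X$ is called \emph{$K$-spectral}.  The closed unit disk
$\ovl\D$ is complete $K$-spectral for some $K$ exactly when $T$ is
similar to a contraction~\cite{Paulsen}.

We give new proofs of two of the principal results of Dritschel,
Est\'evez and Yakubovich~\cite{DEY}, their Theorems~1 and~3.  The
first needs some geometric terminology.  A \emph{sector} with vertex
$p$ is a set $\{z:0<|z-p|<r,\ \alpha<\arg(z-p)<\beta\}$.  A ray from
$p$ is \emph{tangent} to a set $E$ if $E$ meets every sector with
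vertex $p$ that the ray bisects.  Two sets $E_1,E_2\subset\Chat$ are
\emph{transversal} if, at each $p\in\partial E_1\cap\partial E_2$,
\begin{enumerate}
\item[(T1)] no ray from $p$ is tangent to both $\partial E_1$ and
  $\partial E_2$;
\item[(T2)] some sector with vertex $p$ is disjoint from
  $\ovl{E}_1\cup\ovl{E}_2$.
\end{enumerate}
At $p=\infty$ the coordinate $1/z$ is used.  Transversality is
preserved by M\"obius maps and by taking closures.  By (T1), the
compact set $\partial E_1\cap\partial E_2$ has no accumulation points,
so it is finite.

\begin{theorem}
  \label{thm:intersection}
  Let $\Om_1,\dots,\Om_n\subset\Chat$ be pairwise transversal open
  sets, and let $\Om$ be their intersection.  There is a constant $C$,
  depending only on these sets, with the following property.  If
  $\sigma(T)\subset\ovl\Om$ and every $\ovl\Om_j$ is $K$-spectral for
  $T$, then $\ovl\Om$ is $CK$-spectral for $T$.  The same holds for
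  complete $K$-spectral sets.
\end{theorem}

In \cite[Theorem~1]{DEY} the boundaries are also required to consist
of rectifiable, Ahlfors regular Jordan curves.  Transversality is
expressed there by five disjoint sectors: two enclose $\partial\Om_1$
near $p$, two enclose $\partial\Om_2$, and the fifth is as in (T2).
We read this in the usual non-tangential sense, so that sectors
belonging to different boundaries share no side, and (T1) follows.
(For tangent boundaries, the separation of singularities used both in
\cite{DEY} and here can fail.)

The second result, Theorem~\ref{thm:main} below, is our main concern.
It says that if $\phi_1,\dots,\phi_n$ form an admissible family on a
domain $\Om$ and $\sigma(T)\subset\ovl\Om$, then
\begin{equation}
  \label{eq:test}
  \begin{aligned}
    &\text{$\ovl\D$ is complete $K'$-spectral for each of
      $\phi_1(T),\dots,\phi_n(T)$}\\
    &\qquad\implies\ \text{$\ovl\Om$ is complete $K$-spectral for $T$,}
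  \end{aligned}
\end{equation}
and it describes what $K$ depends on.  This is \cite[Theorem~3]{DEY}
when $\Om$ is a Jordan domain.  The extension to multiply connected
domains, left open there, needs no additional argument in our
approach.

Earlier results of this kind are due to Douglas and
Paulsen~\cite{DP}, Stampfli~\cite{St1,St2} and Lewis~\cite{Lewis}.
For intersections of disks that are $1$-spectral, explicit constants
were found by Badea, Beckermann and Crouzeix~\cite{BBC}, and the
constant $2$ for two disks was recently obtained by Putinar and
Tsikalas~\cite{PT}.  Those estimates use positivity, which is lost
when each hypothesis holds only after its own similarity.  Bello and
Yakubovich~\cite{BY} have announced an analogue of \eqref{eq:test} for
a single proper map of a finitely connected domain with analytic
boundary onto $\D$.

The proof of Theorem~\ref{thm:intersection} in \cite{DEY} rests on the
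separation theorem of Havin and Nersessian~\cite{HN}.  The proof of
\eqref{eq:test} rests on the companion paper~\cite{DEY0}.  To allow
the spectrum to reach $\partial\Om$, it also shrinks the domain,
deforms the test functions by a smooth family of Riemann maps, and
passes to the limit in a family of Fredholm operators.  We use none of
these tools.  We split a function analytic near $\ovl\Om$ into bounded
pieces which are \emph{still analytic near $\ovl\Om$}, so that the
Cauchy--Riesz calculus applies to each piece.  At a corner, the
splitting is given by one formula, \eqref{eq:split}.  Its bound is
translation invariant, so its singular point can be moved off
$\ovl\Om$ at no cost.

Several ideas are borrowed.  Bounded separation at a transversal
corner is due to Havin and Nersessian~\cite{HN}, and its treatment as
a $\dbar$-problem to Havin, Nersessian and Ortega-Cerd\`a~\cite{HNO};
see also~\cite{Khavin}.  Inserting an analytic weight in a Cauchy
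transform is a classical device, used for separation in Bergman spaces
in~\cite{HO}.  The localization operator is
Vitushkin's~\cite{Gamelin}.  Writing $f$ as $\sum g_k\circ\phi_k$ plus
a compact remainder, and obtaining uniformity from a subalgebra of
finite codimension, is the strategy of \cite{DEY0,DEY}.  Bounding the
best constant in terms of itself is familiar from~\cite{CP}.

Section~\ref{sec:tests} fixes notation and states
Theorem~\ref{thm:main}.  Section~\ref{sec:lemmas} contains the
separation of singularities.  The two theorems are then proved,
independently of each other, in Sections~\ref{sec:proof1}
and~\ref{sec:proof2}.  We do not revisit the other results of
\cite{DEY}, such as its Theorem~4, where the test functions need not
be analytic at the corners and a functional calculus is postulated.

\section{Test collections}
\label{sec:tests}

\subsection{Preliminaries}

We write $\Hol_s(X)$ for the germs of $M_s$-valued functions analytic
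near a compact set $X$, and $\Hol(X)=\Hol_1(X)$.  By Runge's theorem,
\eqref{eq:spectral} extends from rational functions to all
$f\in\Hol_s(X)$.  \emph{No constant below depends on $s$}: all our
integral kernels are scalar and are estimated by their absolute
values.

For a bounded measurable $F:\C\to M_s$, let $\|F\|_\infty$ be its
essential supremum norm and let $\sing F$ be the support of the
distribution $\dbar F$.  By Weyl's lemma we may take $F$ to be
analytic off $\sing F$.  If $\sing F$ is compact, then $F$ is also
analytic at $\infty$.  The Cauchy transform
\[
  \Cau u(z)=\frac1\pi\int_\C\frac{u(\zeta)}{z-\zeta}\,dA(\zeta)
\]
satisfies $\dbar\,\Cau u=u$ whenever $u(\zeta)/(1+|\zeta|)$ is
integrable.  The disk of center $p$ and radius $r$ is denoted by
$B(p,r)$.

\subsection{Admissible families}

Let $\Om\subset\C$ be a domain bounded by finitely many disjoint
piecewise analytic Jordan curves, with $\ovl\Om$ compact and all
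interior angles in $(0,\pi]$.

\begin{definition}
  A map $\Phi=(\phi_1,\dots,\phi_n):\ovl\Om\to\ovl\D^n$, analytic near
  $\ovl\Om$, is \emph{admissible} if $\partial\Om$ is a union of
  closed arcs $J_1,\dots,J_n$ such that, for every $k$ and every
  $p\in J_k$,
  \begin{equation}
    \label{eq:adm}
    |\phi_k(p)|=1,\qquad \phi_k'(p)\ne0,\qquad
    \phi_k(z)\ne\phi_k(p)\quad\text{for }z\in\ovl\Om\sm\{p\}.
  \end{equation}
\end{definition}

These are conditions (a), (b), (e) and (f) of the definition in
\cite{DEY}; the other two will not be needed.

Fix a finite set $\Lambda\subset\Chat\sm\ovl\Om$ that meets every
component of $\Chat\sm\ovl\Om$.  Put $r_\lambda(z)=(z-\lambda)^{-1}$
for $\lambda\ne\infty$, $r_\infty(z)=z$, and
$S_\Lambda(T)=\max_{\lambda\in\Lambda}\|r_\lambda(T)\|$.

\begin{theorem}
  \label{thm:main}
  Let $\Phi$ be admissible.  Suppose that $\sigma(T)\subset\ovl\Om$
  and that $\ovl\D$ is a complete $K'$-spectral set for each
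  $\phi_k(T)$.  Then $\ovl\Om$ is a complete $K$-spectral set for $T$,
  where
  \begin{enumerate}
  \item[$(i)$] $K$ depends only on $\Om$, $\Phi$, $\Lambda$, $K'$ and
    $S_\Lambda(T)$;
  \item[$(ii)$] if $\Phi$ is injective on $\Om$ and $\Phi'$ has no
    zeros there, $K$ depends only on $\Om$, $\Phi$ and $K'$.
  \end{enumerate}
\end{theorem}

In the language of \cite{DEY}, $\Phi$ is a \emph{quasi-uniform strong
test collection} over $\ovl\Om$, and in case $(ii)$ a \emph{uniform}
one.

\section{Auxiliary lemmas}
\label{sec:lemmas}

For $\theta\in C_c^\infty(\C)$ and bounded $F$, Vitushkin's operator
is $V_\theta F=\theta F-\Cau(F\,\dbar\theta)$.  Directly from this
formula,
\begin{equation}
  \label{eq:vit}
  \dbar\,V_\theta F=\theta\,\dbar F,\qquad
  \|V_\theta F\|_\infty\le C_\theta\|F\|_\infty,\qquad
  V_\theta F(\infty)=0 .
\end{equation}
In particular, $\sing V_\theta F\subset\supp\theta\cap\sing F$.  The
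first lemma is an analogue for cutoff functions that depend only on
the angle.

\begin{lemma}
  \label{lem:corner}
  Let $\chi_1,\chi_2$ be smooth on $\C\sm\{0\}$ and homogeneous of
  degree $0$, with $\chi_1+\chi_2=1$.  Let $Z_j=\supp\chi_j\cup\{0\}$.
  There is a constant $C$ such that, for any point $q$ and any closed
  ray $R$ from $q$, every bounded $F$ can be written as $F_1+F_2$ with
  \[
    \|F_j\|_\infty\le C\|F\|_\infty,\qquad
    \sing F_j\subset\big(\sing F\cap(q+Z_j)\big)\cup R .
  \]
\end{lemma}

\begin{proof}
  After a translation, $q=0$.  Take a branch of the square root on
  $\C\sm R$ and put
  \begin{equation}
    \label{eq:split}
    F_j(z)=\chi_j(z)F(z)-\frac{\sqrt z}{\pi}\int_\C
    \frac{F(\zeta)\,\dbar\chi_j(\zeta)}{\sqrt\zeta\,(z-\zeta)}\,dA(\zeta).
  \end{equation}
  By homogeneity, $|\dbar\chi_j(\zeta)|\le c/|\zeta|$.  The
  substitution $\zeta=z\eta$ gives
  \[
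    |z|^{1/2}\int_\C\frac{dA(\zeta)}{|\zeta|^{3/2}|z-\zeta|}
    =\int_\C\frac{dA(\eta)}{|\eta|^{3/2}|1-\eta|}<\infty ,
  \]
  which proves the norm estimate.  Since $\dbar\chi_1+\dbar\chi_2=0$,
  we have $F_1+F_2=F$.  Off $R$ the square root is analytic, so there
  $\dbar F_j=\dbar(\chi_jF)-F\,\dbar\chi_j=\chi_j\,\dbar F$.
\end{proof}

\begin{definition}
  Let $X\subset\C$ be compact and $p\in\partial X$.  A pair of open
  sets $O_1,O_2\subset\C\sm X$ is \emph{adapted at $p$} if one of them
  contains $B(p,r)\sm X$ for some $r>0$, or else if the following two
  conditions hold:
  \begin{enumerate}
  \item[(A)] every ray from $p$ bisects a sector $S$ with vertex $p$
    such that $S\sm X\subset O_1$ or $S\sm X\subset O_2$;
  \item[(B)] $O_1\cap O_2$ contains a segment $(p,p+v]$, $v\ne0$.
  \end{enumerate}
\end{definition}

\begin{lemma}
  \label{lem:separation}
  Let $X\subset\C$ be compact, and for each $p\in\partial X$ let
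  $O_1(p),O_2(p)$ be a pair adapted at $p$.  There are a finite set
  $P\subset\partial X$ and a constant $C$ such that every
  $f\in\Hol_s(X)$ with $\|f\|_X<1$ can be written near $X$ as
  \[
    f=\sum_{p\in P}(F_{p,1}+F_{p,2}),
  \]
  where $\|F_{p,j}\|_\infty\le C$ and $\sing F_{p,j}$ is a compact
  subset of $O_j(p)$.
\end{lemma}

\begin{proof}
  We first make the choices that do not depend on $f$.  To each
  $p\in\partial X$ we attach a disk $B_p$ centered at $p$.  If
  possible, we choose it so that $B_p\sm X\subset O_j(p)$ for some
  $j$.  Otherwise we call $p$ a corner.  At a corner, (A) and the
  compactness of the circle of directions give open cones
  $\Gamma_1,\Gamma_2$ with union $\C\sm\{0\}$ and a disk $B_p$ such
  that
  \begin{equation}
    \label{eq:cones}
    \big(B_p\cap(p+\Gamma_j)\big)\sm X\subset O_j(p),\qquad j=1,2.
  \end{equation}
  We take the radius of $B_p$ to be less than $|v|$, with $v$ as in
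  (B).  A partition of unity on the circle gives $\chi_1,\chi_2$ as in
  Lemma~\ref{lem:corner}, with $Z_j\subset\Gamma_j\cup\{0\}$.
  Finally, choose a finite set $P$ such that the disks $B_p$,
  $p\in P$, cover $\partial X$, and functions
  $\theta_p\in C_c^\infty(B_p)$ with $\sum_{p\in P}\theta_p=1$ near
  $\partial X$.

  Given $f$, let $W=\{z:\dist(z,X)<\varepsilon\}$, with $\varepsilon$
  so small that $f$ is analytic and $\|f\|\le1$ on $W$, and
  $\sum\theta_p=1$ near $\partial W$.  Put $F=f$ on $W$ and $F=0$
  elsewhere.  Then $\sing F\subset\partial W$ is compact and disjoint
  from $X$.  By \eqref{eq:vit} and Liouville's theorem,
  $F=\sum_{p\in P}V_{\theta_p}F$.  If $p$ is not a corner, the term
  $V_{\theta_p}F$ already has its singularities in one of the sets
  $O_j(p)$.  We take it as $F_{p,j}$, and let the other function be
  zero.

  Let $p$ be a corner.  The compact set $\sing F\sm(p+\Gamma_j)$ does
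  not contain $p$, so it is disjoint from the closed set $p+Z_j$.
  Hence, for $q=p+tv$ with $t>0$ small enough,
  \[
    \sing F\cap(q+Z_j)\subset(p+\Gamma_j)\sm X,\qquad j=1,2.
  \]
  Apply Lemma~\ref{lem:corner} at $q$, with the ray $R$ in the
  direction $v$, and put $F_{p,j}=V_{\theta_p}F_j$.  These two
  functions add up to $V_{\theta_p}F$.  The compact set
  $\sing F_{p,j}\subset B_p\cap\sing F_j$ lies in $O_j(p)$, by
  \eqref{eq:cones} and (B).  The point $q$ depends on $f$, but the
  bounds in Lemma~\ref{lem:corner} and in \eqref{eq:vit} do not.
\end{proof}

\section{Proof of Theorem~\ref{thm:intersection}}
\label{sec:proof1}

We treat both assertions together; for the first, take $s=1$
throughout.

Consider two transversal compact sets $X_1,X_2$, both (complete)
$K$-spectral for $T$, and put $X=X_1\cap X_2$.  The case $X=\Chat$ is
trivial.  Otherwise, applying a M\"obius map with pole outside $X$ to
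the sets and to $T$, we may assume that $X\subset\C$.

The pair $O_j=\C\sm X_j$ is adapted at every $p\in\partial X$.  This
is clear if $p$ is interior to $X_1$ or to $X_2$.  If
$p\in\partial X_1\cap\partial X_2$, then (T2) gives (B).  By (T1),
each ray from $p$ bisects a sector $S$ that misses one of the
boundaries, say $\partial X_1$.  As $S$ is connected, either
$S\subset O_1$, or $S\subset X_1$ and so $S\sm X\subset O_2$.  This
is~(A).

Let $f\in\Hol_s(X)$ with $\|f\|_X<1$.  The functions $F_{p,j}$ of
Lemma~\ref{lem:separation} are analytic near $X_j$, and therefore
\[
  \|f(T)\|\le\sum_{p\in P}\big(\|F_{p,1}(T)\|+\|F_{p,2}(T)\|\big)
  \le 2|P|\,CK .
\]
So $X$ is (complete) $2|P|CK$-spectral for $T$.

Now put $X_j=\ovl\Om_j$ and $Y=X_1\cap\dots\cap X_{n-1}$.  Since
$\partial Y\subset\bigcup_{j<n}\partial X_j$, a ray tangent to
$\partial Y$ is tangent to some $\partial X_j$ with $j<n$.  Also, a
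sector that misses $X_j\cup X_n$ misses $Y\cup X_n$.  Thus $Y$ and
$X_n$ are transversal.  By induction, $X=X_1\cap\dots\cap X_n$ is
(complete) $C'K$-spectral for $T$, where $C'$ depends only on the
sets.

Finally, a point of $X$ that lies on at most one of the boundaries
$\partial\Om_j$ belongs to $\ovl\Om$.  Hence $X\sm\ovl\Om$ is finite.
Extending $f\in\Hol_s(\ovl\Om)$ by zero near these finitely many
points changes neither $f(T)$ nor the supremum norm, so $\ovl\Om$ is
(complete) $C'K$-spectral as well. \qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof2}

Throughout this section, $X=\ovl\Om$ and $\Phi$ is admissible.  We
first express a function with singularities near a point of $J_k$ in
terms of $\phi_k$.

\begin{lemma}
  \label{lem:transplant}
  Let $p\in J_k$ and $\phi=\phi_k$.  There are a disk $B$ centered at
  $p$, an open set $U\supset X\cup B$ on which $\phi$ is analytic, and
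  a constant $C$ with the following property.  If $F$ is bounded and
  $\sing F$ is a compact subset of $B$, then $F=g\circ\phi+h$ almost
  everywhere on $U$, where $h$ is analytic on $U$,
  \[
    \sing g\subset\phi(\sing F),\qquad\text{and}\qquad
    \|g\|_\infty,\ \|h\|_U\le C\|F\|_\infty .
  \]
\end{lemma}

\begin{proof}
  By \eqref{eq:adm}, $\phi$ is univalent on a disk $D$ centered at
  $p$, and $\phi(p)\notin\phi(X\sm D)$.  So there are a concentric
  disk $B$ with $\ovl B\subset D$ and an open set $N\supset X\sm D$
  such that $\phi(N)\cap\phi(\ovl B)=\emptyset$.  Put $U=D\cup N$, and
  fix $\theta\in C_c^\infty(\phi(D))$ equal to $1$ near
  $\phi(\ovl B)$.

  Let $G=F\circ(\phi|_D)^{-1}$ on $\phi(D)$ and $G=0$ elsewhere.  Put
  $g=V_\theta G$ and $h=F-g\circ\phi$.  By \eqref{eq:vit}, the norm
  estimates hold, $\sing g\subset\phi(\sing F)$, and $\dbar g=\dbar G$
  on $\phi(D)$.  Therefore $h=(G-g)\circ\phi$ is analytic on $D$.  On
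  $N$, both $F$ and $g\circ\phi$ are analytic, since $N$ misses $B$
  and $\phi(N)$ misses $\phi(B)$.
\end{proof}

\begin{lemma}
  \label{lem:decomposition}
  There are an open set $U\supset X$ and a constant $C$ such that
  every $f\in\Hol_s(X)$ with $\|f\|_X<1$ can be written near $X$ as
  \begin{equation}
    \label{eq:decomposition}
    f=\sum_{k=1}^n g_k\circ\phi_k+h,
  \end{equation}
  where $g_k\in\Hol_s(\ovl\D)$, $h$ is analytic on $U$, and
  $\|g_k\|_{\ovl\D},\ \|h\|_U\le C$.
\end{lemma}

\begin{proof}
  Let $p\in\partial\Om$.  Two short closed arcs $\gamma_1,\gamma_2$ of
  $\partial\Om$ issue from $p$, and we may take each $\gamma_j$ inside
  some $J_{k_j}$ (possibly $k_1=k_2$).  Let $B_j$ be the disk given by
  Lemma~\ref{lem:transplant} for $p$ and $\phi_{k_j}$, and put
  \[
    O_j(p)=\{z\in B_j:|\phi_{k_j}(z)|>1\}\subset\C\sm X .
  \]
  We check (A) and (B) for this pair.  Measure directions at $p$ so
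  that $\gamma_1$ and $\gamma_2$ leave in the directions $0$ and
  $\beta\in(0,\pi]$, with $\Om$ between them.  Since $\phi_{k_j}$ is
  conformal at $p$, the set $|\phi_{k_j}|=1$ is, near $p$, a smooth
  curve that prolongs $\gamma_j$.  It has $\Om$ on one side and
  $O_j(p)$ on the other.  Consequently, a sufficiently small sector
  about a direction $\alpha$
  \begin{itemize}
  \item lies in $\Om$, if $0<\alpha<\beta$;
  \item lies in $O_1(p)$, if $\pi<\alpha<2\pi$;
  \item lies in $O_2(p)$, if $\beta<\alpha<\beta+\pi$;
  \item is cut by $\gamma_j$ into a part in $\Om$ and a part in
    $O_j(p)$, if $\alpha$ is the direction of $\gamma_j$.
  \end{itemize}
  As $\beta>0$, this list covers all directions, which gives (A).  The
  direction $\pi+\beta/2$ falls under both the second and the third
  case, which gives (B).

  Now decompose $f$ by Lemma~\ref{lem:separation}, and apply
  Lemma~\ref{lem:transplant} to each $F_{p,j}$.  Each resulting
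  function $g$ has its singularities in a compact subset of
  $\{|w|>1\}$, so it is analytic near $\ovl\D$.  Collect the terms
  belonging to each $\phi_k$, and let $U$ be the intersection of the
  finitely many neighborhoods involved.
\end{proof}

The next lemma is needed only for part $(ii)$.

\begin{lemma}
  \label{lem:density}
  If $\Phi$ is injective on $\Om$ and $\Phi'$ has no zeros there, then
  the polynomials in $\phi_1,\dots,\phi_n$ are dense in $\Hol(X)$ for
  the norm $\|\cdot\|_X$.
\end{lemma}

\begin{proof}
  By \eqref{eq:adm}, both hypotheses hold on all of $X$.  Let $E$ be
  the closure of $\Hol(X)$ in $C(X)$, and let $E_0\subset E$ be the
  closure of the polynomials in $\phi_1,\dots,\phi_n$.  In
  \eqref{eq:decomposition} with $s=1$, the terms $g_k\circ\phi_k$
  belong to $E_0$, while $h$ stays in a fixed compact subset of $E$ by
  Montel's theorem.  So the unit ball of $E/E_0$ is relatively
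  compact, and the annihilator $E_0^\perp\subset E^*$ has finite
  dimension.

  Suppose that $E_0^\perp\ne\{0\}$.  The commuting operators
  $\ell\mapsto\ell(\phi_k\,\cdot\,)$ on $E_0^\perp$ then have a common
  eigenvector $\ell\neq0$, with eigenvalues $c_k$.  Thus $\ell$
  vanishes on the ideal $I$ of $\Hol(X)$ generated by the functions
  $\phi_k-c_k$.  Every nonzero element of $\Hol(X)$ is an invertible
  element times a polynomial with zeros in $X$.  Hence $I$ is
  generated by the greatest common divisor of the polynomials
  corresponding to the nonzero $\phi_k-c_k$.  By the hypotheses, the
  $\phi_k-c_k$ have at most one common zero in $X$, counting
  multiplicity.  So this divisor is $1$ or $z-a$ with $a\in X$, and in
  both cases $\Hol(X)=I+\C$.  Since $\ell(1)=0$, we get $\ell=0$, a
  contradiction.  Therefore $E_0=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
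  Let
  \[
    M=\sup\{\|f(T)\|:\ s\ge1,\ f\in\Hol_s(X),\ \|f\|_X<1\}.
  \]
  Take $U$ and $C$ from Lemma~\ref{lem:decomposition}.  Fix a contour
  $\Gamma\subset U\sm X$ that winds once around each point of $X$ and
  around no point outside $U$, and put
  $L=C\operatorname{length}(\Gamma)/2\pi$.  All terms of
  \eqref{eq:decomposition} are analytic near $\sigma(T)$, so
  \[
    f(T)=\sum_{k=1}^n g_k(\phi_k(T))
    +\frac1{2\pi i}\int_\Gamma(\zeta-T)^{-1}\otimes h(\zeta)\,d\zeta .
  \]
  It follows that
  \begin{equation}
    \label{eq:M}
    M\le nCK'+L\max_{\zeta\in\Gamma}\|(\zeta-T)^{-1}\|<\infty .
  \end{equation}
  Thus $X$ is a complete $M$-spectral set for $T$, and it remains to
  bound $M$.

  Let $\mathcal A$ be any subset of $\Hol(X)$ that is dense for
  $\|\cdot\|_X$.  The functions $z\mapsto(\zeta-z)^{-1}$,
  $\zeta\in\Gamma$, form a compact subset of $C(X)$.  So there are
  $a_1,\dots,a_m\in\mathcal A$, independent of $T$, such that each of
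  these functions is within $1/(2L)$ of some $a_i$.  Then
  \[
    \|(\zeta-T)^{-1}\|\le\frac M{2L}+\max_i\|a_i(T)\|,
    \qquad\zeta\in\Gamma .
  \]
  Since $M$ is finite, substitution in \eqref{eq:M} yields
  \[
    M\le 2nCK'+2L\max_i\|a_i(T)\| .
  \]
  For $(i)$, let $\mathcal A$ be the set of polynomials in the
  functions $r_\lambda$, $\lambda\in\Lambda$, which is dense by
  Runge's theorem.  Each $\|a_i(T)\|$ is then bounded in terms of
  $S_\Lambda(T)$.  For $(ii)$, let $\mathcal A$ be the set of
  polynomials in $\phi_1,\dots,\phi_n$, which is dense by
  Lemma~\ref{lem:density}.  As $\|\phi_k(T)\|\le K'$, each
  $\|a_i(T)\|$ is then bounded in terms of $K'$.
\end{proof}

\begin{remark}
  Taking $s=1$ throughout proves Theorem~\ref{thm:main} with the word
  ``complete'' removed from both the hypothesis and the conclusion.
  The scalar versions of both theorems hold for operators on a Banach
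  space, with the same proofs.
\end{remark}

\end{document}
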